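\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[headings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Af}{\mathbf{A}_{\mathrm{fin}}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\hs}{\widehat{\mathfrak{s}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\ol}{\overline}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
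\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\NCM}{NCM}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Local invariants of Galois orbits of newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maeda's conjecture predicts that the newforms of level one and a given weight
form a single Galois orbit. At level $N$, the local representations at the
primes $p|N$ force further orbits. We count these for every $N$, and show that
all of them occur among the non-CM newforms of every even weight $k\ge 28$.
This threshold is independent of $N$ and is sharp. We thereby identify the
invariant at level $256$ sought by Dieulefait, Pacetti and Tsaknias, answer
their question on prime power levels in the negative, and disprove the product
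formula in the generalized Maeda conjecture of Dieulefait and Tsaknias. The
number of orbits can be as large as $N^{1/2-o(1)}$, where $N^{o(1)}$ was
predicted. We also give a sequence of levels for which every simple factor of
$J_0(N)$ has dimension at most $N^{1/2+o(1)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

The Fourier coefficients of a newform $f$ generate a number field $\Q(f)$.
Applying an automorphism of $\C$ to them produces another newform of the same
weight and level, so the newforms fall into Galois orbits. In weight $2$ with
trivial character, these orbits correspond to the simple factors over $\Q$ of
the new part of $J_0(N)$. Little is known about how many there are, but
experiments suggest that in large weight two newforms are conjugate unless
there is a visible reason for them not to be. In level one this is Maeda's
conjecture, \cite{HM}. To formulate it in level $N$, one needs a list of the
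reasons.

Forms with complex multiplication (CM) make up orbits of their own, so let
$\NCM(N,k)$ be the number of orbits of non-CM newforms of weight $k$ on
$\Gamma_0(N)$. From extensive computations, Tsaknias proposed that
$\NCM(N,k)$ is constant for large even $k$, and that its limiting value is
multiplicative in $N$, \cite{Ts}. Dieulefait and Tsaknias made this into a
precise conjecture by listing a value for each prime power, \cite{DT}. They
attributed these values to two invariants, the inertial type and the
Atkin--Lehner sign.

These invariants were analyzed by Dieulefait, Pacetti and Tsaknias in
\cite{DPT}. They counted the possible pairs consisting of a Galois orbit of
inertial types and the Atkin--Lehner sign of a minimal quadratic twist. When
$N$ is a prime power or is square-free, they proved that the resulting number
is a lower bound for $\NCM(N,k)$ once $k$ is large in terms of $N$. They asked
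whether it is then the exact value, \cite[Question 4.5]{DPT} (Question 29 of
the arXiv version). Their data agreed with this except at level $256$, where
they found $12$ orbits in weights up to $28$ against a bound of $10$, and they
posed the problem of finding an invariant that explains the difference. They
also expected multiplicativity to fail, but the existence theorem needed for
general $N$ was not available. Recently Banerjee, Das, Das, Mandal and Mondal
obtained a similar lower bound for quadratic nebentypus, again for restricted
levels and sufficiently large weight, \cite{BDDMM}.

In this paper we remove the restrictions on the level, make the weight
explicit, and find the missing invariant. The method is to count newforms
whose square-integrable local components are prescribed up to isomorphism,
which is finer than prescribing their inertial types.

\subsection{Description of main results}

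Partition the infinite-dimensional irreducible smooth representations of
$\GL_2(\Q_p)$ with a given central character into {\bf classes}, as follows.
Each special or supercuspidal representation is a class by itself. Two
principal series representations $\pi(\mu_1,\mu_2)$ lie in the same class if
they have the same unordered pair of restrictions
$\mu_1|_{\Z_p^*},\,\mu_2|_{\Z_p^*}$. The conductor is constant on each class.

Let $N=\prod p^{N_p}$, and let $\chi$ be a Dirichlet character modulo $N$ with
associated Hecke character $\w$. Let $\cS(N,\chi)$ be the set of tuples
$\hs=(\s_p)_{p|N}$ in which $\s_p$ is a class of conductor $p^{N_p}$ and
central character $\w_p$. A newform of level $N$ and nebentypus $\chi$
determines such a tuple. We write $n_k(\hs)$ for the number of non-CM newforms
of weight $k$ that give $\hs$.

The group $\Aut(\C/\Q(\chi))$ acts compatibly on newforms and on tuples (see
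\S\ref{action}). Let $\NCM(N,k,\chi)$ be its number of orbits on the non-CM
newforms of weight $k$, and $L(N,\chi)$ its number of orbits on
$\cS(N,\chi)$. We omit $\chi$ when it is trivial.

\begin{theorem}\label{main}
Let $N\ge 1$, let $\chi$ be any Dirichlet character modulo $N$, and let
$\hs\in\cS(N,\chi)$. For all $k\ge 3$ with $\chi(-1)=(-1)^k$,
\begin{equation}\label{period}
n_{k+24}(\hs)=n_k(\hs)+2\prod_{p|N}d(\s_p),
\end{equation}
where $d(\s_p)$ is the positive number defined in Proposition \ref{types}.
Consequently, for all $k\ge 27$ of this parity, every tuple comes from a
non-CM newform of weight $k$, and
\[\NCM(N,k,\chi)\ge L(N,\chi).\]
\end{theorem}

\noindent{\em Remarks:} 1. The range of $k$ is sharp. The spaces of cusp forms
of weight $26$ and levels $1,2,3,6$ have dimensions $1,5,7,23$. So there are
only $23-10-14+4=3$ newforms of level $6$, whereas $L(6)=4$.
\vskip .1cm

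2. Asymptotic counts were given by Weinstein for inertial types, \cite{W}, and
by Kim, Shin and Templier for individual supercuspidals, \cite{KST}. These are
the inputs to \cite{DPT} and \cite{BDDMM}. For square-free level, K.\,Martin
gave exact counts and an effective bound on the weight, \cite{KMar}. When
every $\s_p$ is supercuspidal, Knightly gave an exact count with the CM forms
included, \cite[Theorem 7.1]{Kn}; see also \cite{KM}. Proposition \ref{RR}
below can be read from his formula in that case. Tsaknias showed that the
total number of CM forms of level $N$ is periodic in $k$, \cite{Ts}.
Proposition \ref{CM} refines this to a single tuple.
\vskip .2cm

Now let $\chi$ be trivial. The {\bf field} of a class is the fixed field of its
stabilizer in $\Aut(\C)$. It always turns out to be of the form
\[R_m=\Q(\zeta_m+\zeta_m^{-1}),\qquad \zeta_m=e^{2\pi i/m}.\]
We record the orbits by a formal sum, in which $aR_m$ stands for $a$ orbits
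with field $R_m$.

\begin{theorem}\label{fields}
The orbits of $\Aut(\C)$ on $\cS(p^n)$ are as follows.
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
p&n&\text{orbits}\\ \hline\hline
\text{any}&1&2\Q\\ \hline
\text{odd}&2&2\Q+\sum_{d|p-1,\,d>1}R_d+\sum_{d|p+1,\,d>2}R_d\\
\text{odd}&2r\ge4&\sum_{d|p-1}R_{dp^{r-1}}+\sum_{d|p+1}R_{dp^{r-1}}\\
\ge5&2r+1\ge3&4R_{p^r}\\ \hline
3&3&4\Q\\
3&2r+1\ge5&2R_{3^r}+6R_{3^{r-1}}\\ \hline
2&2,3,4,5,6,7&\Q,\ 2\Q,\ 6\Q,\ 4\Q,\ 16\Q,\ 8\Q\text{ respectively}\\
2&2r\ge8&8R_{2^{r-2}}+2R_{2^{r-1}}+2R_{3\cdot2^{r-2}}\\
2&2r+1\ge9&8R_{2^{r-1}}
\end{array}\]
For every $N$,
\begin{equation}\label{LN}
L(N)=\sum_{(F_p)}\frac{\prod_{p|N}[F_p:\Q]}{[F:\Q]}.
\end{equation}
The sum is over all choices of one orbit in each $\cS(p^{N_p})$, where $F_p$
is the field of the chosen orbit and $F$ is the compositum of the $F_p$.
\end{theorem}

\noindent{\em Remark:} If $f$ gives a tuple in the chosen orbits, then
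$F\subseteq\Q(f)$. That ramification forces real cyclotomic fields into
$\Q(f)$ goes back to Brumer, \cite{Br}. Our enumeration follows the same
division into cases as the count of inertial types in \cite{DPT}. The added
ingredient is the Galois action on the values at uniformizers.

\subsection{The generalized Maeda conjecture}

By Theorem \ref{fields}, the numbers $L(p^n)$ are exactly the values listed,
without proof, in \cite{DT}. For $p=2$, however, they are not all explained by
inertial types and Atkin--Lehner signs.

\begin{theorem}\label{two}
Let $n\ge8$ be even. Then $\NCM(2^n,k)\ge12$ for all even $k\ge28$, while the
invariants of \cite{DPT} take at most $10$ values at this level. Hence
\cite[Question 4.5]{DPT} has a negative answer.

The two further orbits arise from the forms whose Langlands parameter at $2$
is induced from a character $\theta$ of $\Q_2(i)^*$. On these forms, the
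missing invariant is the sign
\begin{equation}\label{sign}
s(f)=\frac{\theta(1+i)+\theta(1+i)^{-1}}{\sqrt2}\in\{\pm1\}.
\end{equation}
\end{theorem}

For general $N$, the value conjectured in \cite{DT} is
\[P(N)=\prod_{p|N}L(p^{N_p}).\]
By the divisor bound, $P(N)=N^{o(1)}$. We show that the conjecture fails for a
positive proportion of levels, and that it can fail by a power of $N$.

\begin{theorem}\label{product}
Let $k\ge28$ be even.
\begin{enumerate}
\item If $N=9801N'$ with $\gcd(N',33)=1$, then $\NCM(N,k)>P(N)$. In
particular, $\NCM(9801,k)\ge46$, while $P(9801)=45$.
\item If $N=\prod_{p\le x}p^2$ and $x\to\infty$, then
$\NCM(N,k)\ge L(N)\ge N^{1/2-o(1)}$.
\end{enumerate}
On the other hand, $L(N)\le|\cS(N)|\le N^{1/2+o(1)}$ for all $N$.
\end{theorem}

At the levels in (2), all orbits are small, and this holds in every weight.

\begin{theorem}\label{degree}
Let $N=\prod_{p\le x}p^2$ with $x\ge 5$. There is an absolute constant $C$ such
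that every newform $f$ of even weight $k\ge2$, trivial character and level
dividing $N$ satisfies
\[[\Q(f):\Q]\le kN^{1/2}\exp\Bigl(C\,\frac{\log N\,\log\log\log N}{\log\log N}\Bigr).\]
In particular, every $\Q$-simple factor of $J_0(N)$ has dimension at most
$N^{1/2+o(1)}$, and these factors lie in at least $N^{1/2-o(1)}$ isogeny
classes.
\end{theorem}

\noindent{\em Remarks:} 1. For square-free $N$ and fixed large $k$, the largest
degree is conjectured to be $\gg N^{1-\e}$, \cite[Conjecture 1]{BPR}. Theorem
\ref{degree} shows that this cannot be extended to all levels. It says nothing
against the square-free case.
\vskip .1cm

2. The natural corrected conjecture is that $\NCM(N,k)=L(N)$ for all large
even $k$. We prove only the lower bound. The upper bound includes the
single-orbit assertion of Maeda's conjecture, and remains open.

\section{Notation and Haar measure}

Let $G=\GL(2)$, with center $Z$, and let $\A=\R\times\Af$ be the adele ring of
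$\Q$. For a prime $p$, put $Z_p=Z(\Q_p)$ and $K_p=G(\Z_p)$. Let $K_0(p^c)$ be
the subgroup of $K_p$ whose lower left entry is divisible by $p^c$, and set
\[w_p=\smat01p0,\qquad J_p=Z_pK_0(p)\cup w_pZ_pK_0(p).\]
A bar over a subgroup of $G$ denotes its image modulo the center. We give
$\ol{K_p}$ measure $1$, so that $\meas(\ol{J_p})=2/(p+1)$, and we use the
product measure on $\ol G(\Af)$.

We write $a(\cdot)$ for the exponent of the conductor of a character or
representation, $\St$ for the Steinberg representation, and $\eta$ for the
unramified character of $\Q_p^*$ of order $2$. A newform $f$ generates a
unitary cuspidal representation $\pi_f=\otimes\pi_{f,p}$. Euler's function is
denoted by $\varphi$.

\section{Local classes}

\subsection{Background on the Galois action}\label{action}

For $\sigma\in\Aut(\C)$ and a smooth representation $\pi$, let
$\pi^\sigma=\pi\otimes_{\C,\sigma}\C$. Given the weight $k$, define
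\[\sigma\cdot\pi=(\pi\otimes|\det|^{k/2})^\sigma\otimes|\det|^{-k/2}.\]
This depends only on the parity of $k$, and equals $\pi^\sigma$ when $k$ is
even. For a newform $f$ of weight $k\ge2$ and every prime $p$,
\begin{equation}\label{equiv}
\pi_{f^\sigma,p}\cong\sigma\cdot\pi_{f,p}
\end{equation}
(\cite[\S I.8]{Wa}, \cite[Th\'eor\`eme 3.13]{Cl}).

The action preserves conductors and each of the three series of
representations. It sends $\pi(\mu_1,\mu_2)$ to an unramified twist of
$\pi(\mu_1^\sigma,\mu_2^\sigma)$, so it permutes the classes. If $\sigma$
fixes $\Q(\chi)$, it also preserves $\w_p$. This defines the action on
$\cS(N,\chi)$, with the parity of $k$ determined by $\chi$. By \eqref{equiv},
the map from newforms to tuples is equivariant.

The local Langlands correspondence $\pi\mapsto\tau(\pi)$ commutes with
$\Aut(\C)$ after a twist by $|\cdot|^{1/2}$ (\cite[\S35]{BH}). In our notation,
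\begin{equation}\label{LLC}
\tau(\sigma\cdot\pi)\otimes|\cdot|^{(1-k)/2}\cong
\bigl(\tau(\pi)\otimes|\cdot|^{(1-k)/2}\bigr)^\sigma.
\end{equation}

\subsection{Isolating a class}

Fix a unitary character $\w_p$ of $Z_p$. By a {\bf pair} $(H,\rho)$ we mean a
group $H$ equal to $J_p$ or to some $Z_pK_0(p^c)$ with $c\ge0$, together with
a finite-dimensional smooth unitary representation $\rho$ of $H$ on which
$Z_p$ acts by $\w_p$.

\begin{proposition}\label{types}
Let $\s$ be a class with central character $\w_p$. There are finitely many
pairs $(H_j,\rho_j)$ and integers $c_j$ such that
\begin{equation}\label{detect}
\sum_jc_j\dim\Hom_{H_j}(\rho_j,\pi)=
\begin{cases}1&\text{if }\pi\in\s\\0&\text{otherwise}\end{cases}
\end{equation}
for every infinite-dimensional irreducible $\pi$ with central character
$\w_p$, and such that
\[d(\s):=\sum_jc_j\frac{\dim\rho_j}{\meas(\ol{H_j})}>0.\]
\end{proposition}

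\noindent{\em Remark:} These constructions are standard. For supercuspidals we
use inducing data on the two maximal compact-mod-center subgroups, as in the
count of \cite{Kn}. For special representations we use a form of the
Euler--Poincar\'e function of \cite{Ko}.

\begin{proof}
The assertion is unaffected by twisting by a unitary character of the
determinant.

Suppose $\s=\{\pi_0\}$ is supercuspidal. Then $\pi_0$ is compactly induced from
a pair $(H,\rho)$ with $H=Z_pK_p$ or $J_p$ (\cite[\S15]{BH}). By Frobenius
reciprocity, $\Hom_H(\rho,\pi)=\Hom_{G(\Q_p)}(\pi_0,\pi)$. So this one pair
suffices, and $d(\s)$ is the formal degree of $\pi_0$.

Suppose $\s$ consists of principal series. After twisting, we may assume that
it consists of those $\pi(\mu_1,\mu_2)$ for which one of the $\mu_i$ is
unramified. Let $c=a(\w_p)$. We claim that $a(\pi)\ge c$, with equality
exactly when $\pi\in\s$. For principal series this follows from
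$a(\pi)=a(\mu_1)+a(\mu_2)$ and $\mu_1\mu_2=\w_p$. For special representations,
$a(\St\otimes\mu)=\max(1,2a(\mu))>a(\mu^2)$. For supercuspidals,
$a(\pi)\ge\max(2,2c)$ by \cite[Proposition 3.4]{Tu}. This proves the claim.

Let $\rho$ be the character of $Z_pK_0(p^c)$ that equals $\w_p$ on $Z_p$, and
that on $K_0(p^c)$ is $\w_p$ of the lower right entry (or is trivial, if
$c=0$). By \cite{Ca}, its multiplicity in $\pi$ is $\max(0,c-a(\pi)+1)$. By
the claim, this one pair suffices, and $d(\s)=[K_p:K_0(p^c)]$.

Finally, suppose $\s$ is special. After twisting, $\w_p=1$ and $\s=\{\St\}$.
The $\pi$ having a nonzero $K_0(p)$-fixed vector are $\St$, $\St\otimes\eta$
and the unramified principal series. In the first two cases the fixed space is
a line, on which $w_p$ acts by $-1$ and $+1$ respectively. In the third it has
basis $v,\pi(w_p)v$ with $v$ spherical, so each sign occurs once. Let $\kappa$
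be the nontrivial character of $J_p/Z_pK_0(p)$. Then \eqref{detect} holds for
$(J_p,\kappa)$ with coefficient $1$ and $(Z_pK_p,1)$ with coefficient $-1$.
Here $d(\s)=\frac{p+1}2-1=\frac{p-1}2$.
\end{proof}

\section{Counting newforms in a class: Proof of Theorem \ref{main}}

Fix $N$, $\chi$ and $\w$. All weights in this section satisfy
$\chi(-1)=(-1)^k$.

\subsection{Vector-valued forms}\label{vv}

Choose a pair $(H_p,\rho_p)$ for each $p|N$. For $p\nmid N$, let $H_p=Z_pK_p$
and let $\rho_p$ be the extension of $\w_p$ that is trivial on $K_p$. Let $U$
be the restricted product of the $H_p$, and let $\rho=\otimes\rho_p$, acting
on the space $V$. Define
\begin{equation}\label{mk}
m_k(U,\rho)=\sum_\pi\prod_p\dim\Hom_{H_p}(\rho_p,\pi_p),
\end{equation}
where $\pi$ runs through the cuspidal representations with central character
$\w$ that are generated by holomorphic forms of weight $k$.

Since $\det U\supseteq\widehat\Z^*$, strong approximation gives
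$G(\A)=G(\Q)G(\R)^+U$. Put $\Gamma=G(\Q)^+\cap U$. By multiplicity one and the
usual passage from adelic to classical forms, $m_k(U,\rho)$ is the dimension
of the space of holomorphic functions $\Phi$ from the upper half-plane
$\mathbf H$ to $V^*$ that vanish at the cusps and satisfy
\begin{equation}\label{law}
(\det\gamma)^{k/2}(cz+d)^{-k}\Phi(\gamma z)=\rho^*(\gamma)\Phi(z)
\qquad(\gamma=\smat abcd\in\Gamma).
\end{equation}
Here $\rho^*$ is the dual of $\rho$. The condition is automatic for scalar
$\gamma$, by the parity of $k$.

Let $U_0=Z(\Af)G(\widehat\Z)$. Strong approximation also applies to
$U\cap U_0$, so its indices in $U$ and $U_0$ are unchanged on intersecting
with $G(\Q)^+$. Hence
\begin{equation}\label{area}
\operatorname{area}(\ol\Gamma\backslash\mathbf H)=\frac{\pi}{3\meas(\ol U)}.
\end{equation}

\begin{proposition}\label{RR}
For $k\ge3$,
\[m_{k+24}(U,\rho)=m_k(U,\rho)+\frac{2\dim\rho}{\meas(\ol U)}.\]
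\end{proposition}

\begin{proof}
Let $X$ be the compact Riemann surface obtained by adding the cusps to
$\ol\Gamma\backslash\mathbf H$. Let $\mathcal E_k$ be the sheaf on $X$ of local
holomorphic solutions of \eqref{law} that vanish at the cusps. The stabilizer
in $\ol\Gamma$ of a point or a cusp is cyclic, and we may diagonalize $\rho^*$
on a lift of a generator. At a point of order $e$, choose a coordinate $t$ on
$\mathbf H$ such that $t^e$ is a coordinate on $X$. Then each component of
$\Phi$ ranges over a free $\mathcal O_X$-module of rank one, whose generator
vanishes to some order $0\le a<e$ in $t$. At a cusp with coordinate $q$, the
generator is $q^\alpha$ with $0<\alpha\le1$. Thus $\mathcal E_k$ is a vector
bundle of rank $\dim\rho$, and $m_k(U,\rho)=h^0(\mathcal E_k)$.

We first show that $h^1(\mathcal E_k)=0$. Let $\mathcal E'$ be the analogous
bundle of $V$-valued forms $\Psi$ of weight $2-k$ for $\rho$, required only to
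be bounded at the cusps. In the dual basis, its local exponents are $e-1-a$
and $1-\alpha$. Since $t^{e-1}dt$ and $q\,dz$ generate $\Omega_X^1$ locally,
$\langle\Phi,\Psi\rangle\,dz$ is a perfect pairing
$\mathcal E_k\otimes\mathcal E'\to\Omega^1_X$. By Serre duality,
$h^1(\mathcal E_k)=h^0(\mathcal E')$. If $\Psi$ is a global section, then
$y^{1-k/2}\|\Psi(x+iy)\|$ is $\Gamma$-invariant and tends to $0$ at the cusps,
so it is bounded. As $k>2$, it follows that $\Psi(x+iy)\to0$ uniformly as
$y\to0$. All Fourier coefficients of $\Psi$ therefore vanish, and $\Psi=0$.

Let $\mathcal L$ be the line bundle of scalar forms of weight $24$ for
$\ol\Gamma$ that are bounded at the cusps. An element of finite order in
$\PGL_2(\Q)$ has order $1,2,3,4$ or $6$, which divides $12$. So the automorphy
factor of weight $24$ equals $1$ at each elliptic fixed point. It follows that
$\mathcal L$ is generated locally by forms that vanish neither on $\mathbf H$
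nor at the cusps. Hence $\mathcal E_{k+24}=\mathcal E_k\otimes\mathcal L$.
Moreover, by the valence formula and \eqref{area},
\[\deg\mathcal L=\frac{24}{4\pi}\operatorname{area}(\ol\Gamma\backslash\mathbf H)
=\frac2{\meas(\ol U)}.\]
By Riemann--Roch,
$h^0(\mathcal E_{k+24})-h^0(\mathcal E_k)=\dim\rho\cdot\deg\mathcal L$.
\end{proof}

\subsection{Forms with complex multiplication}

\begin{proposition}\label{CM}
For $k\ge2$, the number of CM newforms giving a tuple $\hs\in\cS(N,\chi)$ is
the same in weights $k$ and $k+24$.
\end{proposition}

\begin{proof}
The CM newforms of weight $k$ correspond bijectively to the pairs $(E,\psi)$,
where $E\subset\C$ is an imaginary quadratic field and $\psi$ is a unitary
Hecke character of $E$ with $\psi_\infty(z)=(z/|z|)^{k-1}$ (see
\cite[\S3--4]{Ri}). The central character is the product of $\psi|_{\A^*}$ and
the quadratic character of $E/\Q$. If $p=v\ol v$ splits, the local component
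at $p$ is $\pi(\psi_v,\psi_{\ol v})$. Otherwise its parameter is induced from
$\psi_v$, where $v$ is the place above $p$.

Fix $E$. Since $|\mathcal O_E^*|$ divides $12$, there is a unitary Hecke
character $\mu$ of $E$, unramified at all finite places, with
$\mu_\infty(z)=(z/|z|)^{12}$. Put $\lambda(x)=\mu(x/\ol x)$. Then $\lambda$ is
unramified at all finite places, it is trivial on $\A^*$, and
$\lambda_\infty(z)=(z/|z|)^{24}$. At a finite nonsplit place $v$, the element
$x/\ol x$ is a unit for every $x\in E_v^*$, so $\lambda_v$ is trivial.

Thus $\psi\mapsto\psi\lambda$ is a bijection from weight $k$ to weight $k+24$
that preserves the central character. It leaves the component at a nonsplit
prime unchanged, and keeps the component at a split prime in its class.
\end{proof}

\subsection{Conclusion of the proof}

Multiply the identities \eqref{detect} for the classes $\s_p$, and sum over
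those $\pi$ in \eqref{mk} that are unramified outside $N$. This expresses the
number of all newforms of weight $k$ giving $\hs$ as an integer combination of
numbers $m_k(U,\rho)$, with coefficients and pairs independent of $k$. By
Proposition \ref{RR}, that number increases by $2\prod_{p|N}d(\s_p)$ when $k$
increases by $24$. By Proposition \ref{CM}, the CM forms contribute nothing to
the increase. This proves \eqref{period}.

If $k\ge27$, then $n_k(\hs)>n_{k-24}(\hs)\ge0$ for every $\hs$. The
equivariant map from non-CM newforms to $\cS(N,\chi)$ is therefore surjective,
and so is the induced map on orbits. This proves Theorem \ref{main}.

\section{The fields of the local classes: Proof of Theorem \ref{fields}}

In this section the central character is trivial and $k$ is even. Given the
table, \eqref{LN} is immediate: a product of orbits has $\prod[F_p:\Q]$
elements, and each of them has stabilizer $\Aut(\C/F)$. So we fix $p$ and
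verify the table. We refer to $n=a(\pi)$ as the exponent of $\pi$.

\subsection{Preliminaries}\label{prelim}

The special representations are the $\St\otimes\mu$ with $\mu^2=1$. Each has
field $\Q$ and exponent $\max(1,2a(\mu))$. The principal series classes
correspond to the characters $\mu$ of $\Z_p^*$, taken up to inversion. Such a
class has exponent $2a(\mu)$ and field $R_m$, where $m$ is the order of $\mu$.

A supercuspidal is {\bf dihedral} if its parameter is $\Ind\theta$ for a
character $\theta$ of $E^*$, where $E/\Q_p$ is quadratic. For odd $p$, all
supercuspidals are dihedral. (For this and the facts below, see
\cite[\S34, \S41]{BH}.) Let $\e_E$ be the quadratic character of $\Q_p^*$
attached to $E$, and let $\delta=a(\e_E)$. The central character is trivial
exactly when
\begin{equation}\label{central}
\theta|_{\Q_p^*}=\e_E.
\end{equation}
In that case $\theta$ is unitary, and its conjugate over $\Q_p$ is
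$\theta^{-1}$. So $\Ind\theta$ is irreducible if and only if $\theta^2\ne1$,
and for given $E$ it determines $\theta$ up to inversion. Its exponent is
$2a(\theta)$ if $E$ is unramified, and $a(\theta)+\delta$ otherwise.

An irreducible parameter is induced from a quadratic field $E'$ if and only if
it is fixed by twisting by $\e_{E'}$. Accordingly, $\Ind\theta$ is induced
from $E$ alone if $\theta^4\ne1$. If $\theta$ has order $4$, it is induced
from exactly three fields, namely the quadratic subfields of a biquadratic
extension.

Put
\[\tth=\theta\,|\cdot|_E^{-1/2}.\]
By \eqref{LLC}, $\sigma$ acts on dihedral representations through its action
on the values of $\tth$. Complex conjugation acts by
$\theta\mapsto\theta^{-1}$. This gives the following counting rule.

\begin{lemma}\label{rule}
Fix $E$ and $m\ge3$. Let $Y$ be a finite Galois-stable set of characters
satisfying \eqref{central}, for each of which the values of $\tth$ generate
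$\Q(\zeta_m)$. Then the associated supercuspidals form $|Y|/\varphi(m)$
orbits, each with field $R_m$.
\end{lemma}

\begin{proof}
The group $(\Z/m\Z)^*$ acts freely on $Y$, and the set of representations is
the quotient of $Y$ by $\{\pm1\}$.
\end{proof}

If $E$ is unramified, then $\tth(p)=-p$, and $\theta$ is given by an arbitrary
character $\theta_0$ of $\mathcal O_E^*/\Z_p^*$. It yields a supercuspidal when
the order $m$ of $\theta_0$ exceeds $2$, and the field is then $R_m$. If $E$
is ramified with uniformizer $\varpi$, then
$\tth(\varpi)=\sqrt p\,\theta(\varpi)$. In this case we write
$U^j=1+\varpi^j\mathcal O_E$.

\subsection{The case where $p$ is odd}\label{odd}

The special representations contribute $2\Q$ for each of $n=1,2$. Let $E$ be
unramified. The groups $(\Z/p^r\Z)^*$ and
$\mathcal O_E^*/\Z_p^*(1+p^r\mathcal O_E)$ are cyclic, of orders
$(p-1)p^{r-1}$ and $(p+1)p^{r-1}$. Their characters of a given order form one
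Galois orbit. For $r\ge2$, those of conductor exactly $p^r$ have order
$dp^{r-1}$, with $d|p-1$ and $d|p+1$ respectively. For $r=1$ we need $d>1$ in
the first case and $d>2$ in the second. This gives the entries with $n$ even.

Now let $E$ be one of the two ramified extensions, and choose $\varpi$ with
$\varpi^2\in\Q_p$. We have $U^1=(1+p\Z_p)\times T$, where $T$ is the group of
elements of $U^1$ of norm $1$. So $\theta$ is given by an arbitrary character
of $T$ and a value $\theta(\varpi)$, subject only to
\[\theta(\varpi)^2=\e_E(\varpi^2)=\e_E(-1).\]
Thus $\tth(\varpi)=\pm\sqrt{p^*}\in\Q(\zeta_p)$, where
$p^*=(-1)^{(p-1)/2}p$.

If $\theta$ is trivial on $T$, then $\theta^2$ is trivial or equals
$\eta\circ N_{E/\Q_p}$. So $\Ind\theta$ is either reducible or induced from
the unramified extension, and there is nothing new to count.

Otherwise $a(\theta)=2r$ for some $r\ge1$, because the filtration $T\cap U^j$
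jumps exactly at the odd $j$. The exponent $2r+1$ is odd, so the parameter is
not induced from the unramified extension. It is therefore induced from $E$
alone. The group $T/(T\cap U^{2r})$ has order $p^r$.

If $E\ne\Q_3(\sqrt{-3})$, then $T\cong\Z_p$. There are $2\varphi(p^r)$
characters, each with value field $\Q(\zeta_{p^r})$, and Lemma \ref{rule}
gives $2R_{p^r}$. If $E=\Q_3(\sqrt{-3})$, then
$T=\langle\zeta_3\rangle\times(T\cap U^3)$ with $T\cap U^3\cong\Z_3$. For
$r=1$ the count is as before. For $r\ge2$ there are $6\varphi(3^{r-1})$
characters, each with value field $\Q(\zeta_{3^{r-1}})$, and they give
$6R_{3^{r-1}}$. This completes the table for odd $p$.

\subsection{The case where $p=2$ and $E$ is ramified}\label{ram2}

Fix $u\in U^3-U^4$, and note that $5\in U^4-U^5$. For $j\ge3$, squaring maps
$U^j-U^{j+1}$ into $U^{j+2}-U^{j+3}$. Each $U^j/U^{j+1}$ has order $2$. Hence,
in terms of topological generators,
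\[U^{2j+1}=\langle u^{2^{j-1}},5^{2^{j-1}}\rangle,\qquad
U^{2j+2}=\langle u^{2^j},5^{2^{j-1}}\rangle\qquad(j\ge1).\]
Let $2^t$ be the order of $\theta(u)$. If $\delta=2$, then $\theta(5)=1$ and
$\theta(-1)=-1$, where $-1\in U^2-U^3$. If $\delta=3$, then $\theta(5)=-1$. It
follows that the exponent of $\Ind\theta$ is
\begin{equation}\label{exp}
n=\begin{cases}5&\text{if }\delta=2,\ t=0\\
2t+4&\text{if }\delta=2,\ t\ge1\\
2t+5&\text{if }\delta=3,\ t\ge2.\end{cases}
\end{equation}

The group $E^*/\Q_2^*$ is an infinite pro-$2$ group. It is topologically
generated by $\varpi$, $u$, and any element of $U^1-U^2$. In each case below
we give two generators, the first of finite order. The group is then the
direct product of the finite cyclic group generated by the first and a copy of
$\Z_2$ generated by the second. So $\theta$ may take any value allowed by
\eqref{central} on the first generator, and any $2$-power root of unity on the
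second.
\vskip .2cm

{\em (a) $E=\Q_2(i)$, $\delta=2$.} Take $\varpi=1+i$ and $u=1+2\varpi$. Since
$i=\varpi^2/2$ lies in $U^1-U^2$, the elements $\varpi$ and $u$ are
generators. The first has order $4$, and $\theta(\varpi)^4=\e_E(-4)=-1$. Hence
\begin{equation}\label{gauss}
\tth(1+i)\in\{\pm1\pm i\}.
\end{equation}
For each $t$ there are $4\varphi(2^t)$ characters, with value field
$\Q(i,\zeta_{2^t})$. They give $2\Q$ for each of $t=0,1$, and $4R_{2^t}$ for
$t\ge2$.
\vskip .2cm

{\em (b) $E=\Q_2(\sqrt3)$, $\delta=2$.} Take $\varpi=1+\sqrt3$ and
$u=1+2\varpi=\sqrt3\,\varpi^2/2$. The elements $\sqrt3$ and $\varpi$ are
generators, and $\theta(\sqrt3)^2=\e_E(3)=-1$. Given $\theta(\sqrt3)$ and
$\theta(u)$, there are two choices for $\theta(\varpi)$, and
\[\tth(\varpi)^2=\pm2i\,\theta(u)=\pm(1+i)^2\theta(u).\]
So for each $t$ there are $4\varphi(2^t)$ characters, with value field
$\Q(i,\zeta_{2^{t+1}})$. They give $2\Q$ for each of $t=0,1$, and
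$2R_{2^{t+1}}$ for $t\ge2$.
\vskip .2cm

{\em (c) $E=\Q_2(\sqrt d)$ with $d\in\{\pm2,\pm6\}$, $\delta=3$.} Take
$\varpi=\sqrt d$, $v=1+\varpi$, and
\[u=\frac{v^2}{1+d}=1+\frac{2\varpi}{1+d}.\]
The elements $\varpi$ and $v$ are generators. We have $\theta(\varpi)^2=\pm1$
and $\theta(v)^2=\pm\theta(u)$. If $t\le1$, then $\theta^4=1$. If $t\ge2$,
then $\theta(v)$ is any root of unity of order $2^{t+1}$. So there are
$2\varphi(2^{t+1})$ characters. Their value field is $\Q(\zeta_{2^{t+1}})$,
since this field contains $\sqrt{\pm2}$. The four fields $E$ together give
$8R_{2^{t+1}}$.
\vskip .2cm

It remains to account for the parameters induced from three fields. The three
characters $\e_E$ have product $1$, so at least one is trivial at $5$, and its
field has $\delta\le2$. If two of the fields had $\delta\le2$, all three
would, and one of them would be $\Q_2(i)$. This is impossible, because
$\theta^4\ne1$ in (a). Hence every dihedral representation appears exactly
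once if we take the unramified extension, cases (a) and (b), and case (c) with
$t\ge2$.

\subsection{The remaining classes when $p=2$}

Let $E=\Q_2(\zeta_3)$ and $v=1+4\zeta_3$. Then
\[\mathcal O_E^*/\Z_2^*=\langle\zeta_3\rangle\times\langle\sqrt{-3}\rangle
\times\langle v\rangle\cong\Z/3\Z\times\Z/2\Z\times\Z_2.\]
The image of $1+2\mathcal O_E$ is the product of the last two factors. For
$r\ge2$, the image of $1+2^r\mathcal O_E$ is $\langle v^{2^{r-2}}\rangle$. For
$a(\theta_0)=1,2,3$ there are thus $2,2,4$ characters of order greater than
$2$, all of order $3$ or $6$. They give $\Q$, $\Q$ and $2\Q$. For
$a(\theta_0)=r\ge4$ there are $2\varphi(m)$ characters of each of the orders
$m=2^{r-2}$ and $m=3\cdot2^{r-2}$, and each order gives $2R_m$.

The principal series and special representations are read off from
$\Z_2^*=\{\pm1\}\times\langle5\rangle$ and \S\ref{prelim}.

For the non-dihedral supercuspidals we use the classification of Weil,
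\cite{We}, with the conductors computed in \cite{Rio}; a summary is given in
\cite{DPT}. Those with trivial central character are the components at $2$ of
the quadratic twists of the elliptic curves
\[y^2=x^3+3x+2,\qquad y^2=x^3-3x+1.\]
Each curve gives eight distinct representations. Those from the first all have
exponent $7$. Those from the second have exponents $3,3,4,4,6,6,6,6$. All
sixteen are components of rational newforms, so by \eqref{equiv} they have
field $\Q$.

For $n\le7$, then, every class has field $\Q$, and the numbers of classes are
as follows.
\[\begin{array}{l||c|c|c|c|c|c|c}
n&1&2&3&4&5&6&7\\ \hline\hline
\text{principal series}&&&&1&&2&\\
\text{special}&2&&&2&&4&\\
\text{$E$ unramified}&&1&&1&&2&\\
\text{cases (a) and (b)}&&&&&4&4&\\
\text{non-dihedral}&&&2&2&&4&8\\ \hline
\text{total}&2&1&2&6&4&16&8
\end{array}\]
For $n=2r\ge8$, \eqref{exp} gives $t=r-2$. The principal series, the
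unramified extension, case (a) and case (b) contribute, respectively,
\begin{equation}\label{twelve}
2R_{2^{r-2}},\qquad 2R_{2^{r-2}}+2R_{3\cdot2^{r-2}},\qquad
4R_{2^{r-2}},\qquad 2R_{2^{r-1}}.
\end{equation}
For $n=2r+1\ge9$, only case (c) occurs, again with $t=r-2$. This completes the
proof of Theorem \ref{fields}.

\section{Applications and examples}

\subsection{The levels $2^n$}

\begin{proof}[Proof of Theorem \ref{two}]
By \eqref{twelve}, $L(2^n)=12$, so the lower bound follows from Theorem
\ref{main}.

The Atkin--Lehner sign at $2$ is the local root number, \cite{Sch}. Both it
and the signs of all quadratic twists are Galois invariant. They are also
constant on classes, since $\pi(\mu,\mu^{-1})$ has root number $\mu(-1)$. So
the invariants of \cite{DPT} are functions on the twelve orbits in
$\cS(2^n)$.

Let $\pi$ lie in one of the four orbits coming from $\Q_2(i)$, so that
$t\ge2$. The number \eqref{sign} is the real part of $\tth(1+i)$. By
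\eqref{gauss}, it equals $\pm1$ and is Galois invariant. Since $1+i$ has norm
$2$, twisting $\pi$ by $\eta$ changes its sign. Thus $\pi$ and
$\pi\otimes\eta$ lie in different orbits.

These two representations have the same inertial type. Twisting by a quadratic
character $\nu$ multiplies $\theta(u)$ by $\pm1$, which does not change $t$
because $t\ge2$. So $\pi\otimes\nu$ has exponent $n$, and
\[\epsilon(\tfrac12,\pi\otimes\nu\eta)=(-1)^n\epsilon(\tfrac12,\pi\otimes\nu)
=\epsilon(\tfrac12,\pi\otimes\nu).\]
The four orbits therefore fall into two pairs. The invariants of \cite{DPT}
agree within each pair, and $s$ separates its members. In particular those
invariants take at most $10$ values.
\end{proof}

\subsection{Composite levels}

We need an estimate for the cyclotomic field that contains the fields of all
classes of conductor $p^2$ with $p\le x$.

\begin{lemma}\label{lcm}
Let $M=\lcm\{p^2-1\,|\,p\le x\}$. Then $\log M\ll x\log\log x/\log x$ for
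$x\ge5$.
\end{lemma}

\begin{proof}
Each prime power dividing $M$ is at most $x^2$, so each prime $\ell|M$
contributes at most $2\log x$ to $\log M$. There are $O(x/\log^2x)$ primes
$\ell\le x/\log x$. A larger prime $\ell|M$ satisfies $m\ell=p\pm1$ for some
prime $p\le x$ and some $m\le2\log x$. For fixed $m$, the upper bound sieve
(\cite[Theorem 3.12]{HR}) shows that the number of primes $\ell\le(x+1)/m$
with $m\ell\mp1$ prime is $O(x/(\varphi(m)\log^2x))$. Summing over $m$ gives
$O(x\log\log x/\log^2x)$ primes $\ell$ in all.
\end{proof}

For $N=\prod_{p\le x}p^2$ we have $\log N\asymp x$, so $M=N^{o(1)}$.

\begin{proof}[Proof of Theorem \ref{product}]
By Theorem \ref{fields}, the orbits in $\cS(81)$ and $\cS(121)$ are
\[4\Q+\Q(\sqrt3)\qquad\text{and}\qquad 6\Q+2\Q(\sqrt5)+\Q(\sqrt3).\]
Of the $45$ terms in \eqref{LN} for $N=81\cdot121=9801$, one equals $2$ and
the others equal $1$. So $L(9801)=46$. For coprime $N_1,N_2$ we have
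$\cS(N_1N_2)=\cS(N_1)\times\cS(N_2)$, and hence $L(N_1N_2)\ge L(N_1)L(N_2)$.
Therefore $L(9801N')\ge46P(N')>P(9801N')$. With Theorem \ref{main}, this
proves (1).

Adding the degrees of the fields in the table, we find for odd $p$ that
\[|\cS(p^2)|=p+1,\quad |\cS(p^{2r})|=(p-1)p^{r-1}\ \ (r\ge2),\quad
|\cS(p^{2r+1})|=2(p-1)p^{r-1}\ \ (r\ge1).\]
Likewise $|\cS(2^n)|=2^{\lfloor n/2\rfloor}$ for $n\ge8$. Checking the
remaining entries, $|\cS(p^n)|\le2p^{n/2}$ in every case. This gives the upper
bound for $|\cS(N)|$.

For $N$ as in (2), $|\cS(N)|\ge\frac12N^{1/2}$. All the fields involved lie in
$\Q(\zeta_M)$, so no orbit has more than $M$ elements. Hence
$L(N)\ge N^{1/2}/(2M)$, and (2) follows from Lemma \ref{lcm} and Theorem
\ref{main}.
\end{proof}

\subsection{Degrees of coefficient fields}

\begin{proof}[Proof of Theorem \ref{degree}]
For $p\le x$, the representation $\pi_{f,p}$ has a nonzero vector fixed by
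$K_0(p^2)$. The conjugate of this group by $\smat p001$ contains the principal
congruence subgroup of level $p$. So $\otimes_{p\le x}\pi_{f,p}$ contains an
irreducible representation $\rho$ of $\prod_{p\le x}K_p$ that factors through
$\prod_{p\le x}\PGL_2(\F_p)$. By the character table of $\GL_2(\F_p)$
(\cite[\S6]{BH}), the character of $\rho$ has values in $\Q(\zeta_M)$, and
\[\dim\rho\le\prod_{p\le x}(p+1)\ll N^{1/2}\log x.\]
If $\sigma$ fixes $\zeta_M$, then $\rho^\sigma\cong\rho$, so by \eqref{equiv},
$\pi_{f^\sigma}$ also contains $\rho$. In the notation of \S\ref{vv}, this
shows that
\[[\Q(f):\Q]\le\varphi(M)\,m_k(U_0,\rho).\]

Here $\ol\Gamma=\SL_2(\Z)/\{\pm1\}$. Choose a basis that diagonalizes
$\rho^*(\smat1101)$. Each component of a cusp form $\Phi$ satisfying
\eqref{law} is then a series in the powers $q^{\alpha+j}$, $j\ge0$, for some
$0<\alpha\le1$. At most $k/12+1$ of these exponents are $\le k/12$. Suppose
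the corresponding coefficients vanish in every component, and let $\Delta$ be
the discriminant form of weight $12$. Then $\|\Phi/\Delta^{k/12}\|^2$ is
subharmonic and $\SL_2(\Z)$-invariant, and it tends to $0$ at the cusp. By the
maximum principle, $\Phi=0$. Therefore
\[m_k(U_0,\rho)\le(k/12+1)\dim\rho\le k\dim\rho,\]
and the bound on $[\Q(f):\Q]$ follows from Lemma \ref{lcm}.

The isogeny classes of $\Q$-simple factors of $J_0(N)$ correspond bijectively
to the orbits of weight $2$ newforms $f$ of level dividing $N$, and the factor
attached to $f$ has dimension $[\Q(f):\Q]$. There are $N^{1-o(1)}$ newforms of
weight $2$ and level $N$, by \cite{GMar}. This gives the last assertion.
\end{proof}

\subsection{An example with nebentypus}

For quadratic nebentypus, the count in \cite{BDDMM} contains an undetermined
term coming from the ramified supercuspidals. The orbits of these
representations can be found as in \S\ref{odd}.

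\begin{example}
Let $p\ge5$, let $\chi=\left(\frac{\cdot}{p}\right)$, and let $r\ge1$. Then
$L(p^{2r+1},\chi)=3$. Hence $\NCM(p^{2r+1},k,\chi)\ge3$ for all $k\ge27$ with
$\chi(-1)=(-1)^k$.
\end{example}

\begin{proof}
Here $\w_p=\e_{E_0}$ for $E_0=\Q_p(\sqrt{p^*})$. Since $\w_p$ is tame, every
class of exponent $2r+1$ is a supercuspidal induced from a unique ramified
field $E$. Condition \eqref{central} is replaced by
$\theta|_{\Q_p^*}=\e_E\w_p$. This character is trivial if $E=E_0$, and equals
$\eta$ otherwise. Accordingly $\theta(\varpi)=\pm1$ or $\pm i$, and
$\theta|_T$ is any character of order $p^r$. Conjugation over $\Q_p$ fixes
$\theta(\varpi)$ and inverts $\theta|_T$. So each field gives $\varphi(p^r)$
representations.

By \eqref{LLC}, the field of each is $R_{p^r}(p^{(k-1)/2}\theta(\varpi))$. If
$k$ is even, then $p\equiv1\bmod4$ and $\sqrt p\in R_p$. So for either parity,
$E_0$ gives two orbits with field $R_{p^r}$, and the other extension gives one
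orbit with field $R_{p^r}(i)$.
\end{proof}

\small
\begin{thebibliography}{BDDMM}

\bibitem[BDDMM]{BDDMM} D. Banerjee, D. Das, S. Das, T. Mandal, and S. Mondal,
{\em Towards a generalized Maeda conjecture for modular forms with quadratic
nebentypus}, arXiv:2605.26771.

\bibitem[BPR]{BPR} S. Bettin, C. Perret-Gentil, and M. Radziwi{\l}{\l},
{\em A note on the dimension of the largest simple Hecke submodule},
arXiv:1810.02006.

\bibitem[Br]{Br} A. Brumer, {\em The rank of $J_0(N)$}, Ast\'erisque 228
(1995), 41--68.

\bibitem[BH]{BH} C. Bushnell and G. Henniart, {\em The local Langlands
conjecture for $\GL(2)$}, Springer, 2006.

\bibitem[Ca]{Ca} W. Casselman, {\em On some results of Atkin and Lehner},
Math. Ann. 201 (1973), 301--314.

\bibitem[Cl]{Cl} L. Clozel, {\em Motifs et formes automorphes: applications du
principe de fonctorialit\'e}, in: Automorphic forms, Shimura varieties, and
$L$-functions I, Academic Press, 1990, 77--159.

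\bibitem[DPT]{DPT} L. Dieulefait, A. Pacetti, and P. Tsaknias, {\em On the
number of Galois orbits of newforms}, J. Eur. Math. Soc. 23 (2021);
arXiv:1805.10361.

\bibitem[DT]{DT} L. Dieulefait and P. Tsaknias, {\em Possible connection
between a generalized Maeda's conjecture and local types}, arXiv:1608.05285.

\bibitem[HR]{HR} H. Halberstam and H.-E. Richert, {\em Sieve methods},
Academic Press, 1974.

\bibitem[HM]{HM} H. Hida and Y. Maeda, {\em Non-abelian base change for
totally real fields}, Pacific J. Math. 181 (1997), 189--217.

\bibitem[KST]{KST} J.-L. Kim, S. W. Shin, and N. Templier, {\em Asymptotic
behavior of supercuspidal representations and Sato--Tate equidistribution for
families}, Adv. Math. 362 (2020).

\bibitem[Kn]{Kn} A. Knightly, {\em Counting locally supercuspidal newforms},
arXiv:2310.17047.

\bibitem[KM]{KM} A. Knightly and K. Martin, {\em Counting newforms with
prescribed ramified supercuspidal components}, arXiv:2511.14587.

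\bibitem[Ko]{Ko} R. Kottwitz, {\em Tamagawa numbers}, Ann. of Math. 127
(1988), 629--646.

\bibitem[GMar]{GMar} G. Martin, {\em Dimensions of the spaces of cusp forms
and newforms on $\Gamma_0(N)$ and $\Gamma_1(N)$}, J. Number Theory 112 (2005),
298--331.

\bibitem[KMar]{KMar} K. Martin, {\em Refined dimensions of cusp forms, and
equidistribution and bias of signs}, J. Number Theory 188 (2018), 1--17.

\bibitem[Ri]{Ri} K. Ribet, {\em Galois representations attached to eigenforms
with Nebentypus}, in: Modular functions of one variable V, Lecture Notes in
Math. 601, Springer, 1977, 17--51.

\bibitem[Rio]{Rio} A. Rio, {\em Dyadic exercises for octahedral extensions
II}, J. Number Theory 118 (2006), 172--188.

\bibitem[Sch]{Sch} R. Schmidt, {\em Some remarks on local newforms for
$\GL(2)$}, J. Ramanujan Math. Soc. 17 (2002), 115--147.

\bibitem[Ts]{Ts} P. Tsaknias, {\em A possible generalization of Maeda's
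conjecture}, in: Computations with modular forms, Springer, 2014, 317--329.

\bibitem[Tu]{Tu} J. Tunnell, {\em On the local Langlands conjecture for
$\GL(2)$}, Invent. Math. 46 (1978), 179--200.

\bibitem[Wa]{Wa} J.-L. Waldspurger, {\em Quelques propri\'et\'es
arithm\'etiques de certaines formes automorphes sur $\GL(2)$}, Compositio
Math. 54 (1985), 121--171.

\bibitem[We]{We} A. Weil, {\em Exercices dyadiques}, Invent. Math. 27 (1974),
1--22.

\bibitem[W]{W} J. Weinstein, {\em Hilbert modular forms with prescribed
ramification}, Int. Math. Res. Not. (2009), no. 8, 1388--1420.

\end{thebibliography}
\end{document}
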